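\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\inc}{\mu_{\mathrm{inc}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\av}{av}

\title[Time-dependent equilibria of the Kuramoto mean field game]{Uniqueness of time-dependent equilibria across the synchronization threshold in the Kuramoto mean field game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stationary equilibria of the Kuramoto mean field game bifurcate at a critical interaction strength $\kappa_c$. We show that, among reflection-symmetric flows, the time-dependent equilibrium remains unique beyond $\kappa_c$, for every initial distribution and all values of the discount rate $\beta$ and the noise level $\sigma$. When $\beta<\sigma^2$ we find the exact threshold: uniqueness holds for all initial distributions if and only if $\kappa\le\kappa_c+\beta^2/2$. We also identify the long time limit of the unique flow. The main technical result is a Lipschitz bound for the best response map, uniform in the field and in the initial distribution, whose constant is optimal for $\beta\le\sigma^2$. It comes from a M\"obius-invariant concentration property which every optimally controlled population preserves. Without symmetry, we use the Lee--Yang theorem to treat the undiscounted game at every interaction strength and on every finite horizon. If the population starts in an open half circle, then exactly one equilibrium keeps its order parameter in the corresponding half-plane, and it is the unique minimizer of the potential.
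\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A mean field game (MFG) \cite{LL,HMC} predicts the evolution of a population only if the initial distribution determines the Nash equilibrium. This is known under monotonicity conditions \cite{LL,MM}, for short horizons or weak interactions \cite{BF,CP}, and for large discount rates \cite{CiCo,CDLM}. It can fail when the players wish to imitate each other \cite{BF}. We ask where exactly it fails in the Kuramoto MFG \cite{YMMS,CCS}, a basic example of a non-monotone game with a phase transition.

In the formulation of Carmona, Cormier, and Soner \cite{CCS}, an oscillator on $\T:=\mathbb R/2\pi\mathbb Z$ follows $dX_t=\alpha_t\,dt+\sigma\,dB_t$. Given a flow $(\mu_t)_{t\ge0}$ of probability measures, it minimizes
\begin{equation}\label{eq:cost}
\E\int_0^\infty e^{-\beta t}\Bigl(\kappa\,c(X_t,\mu_t)+\tfrac12\alpha_t^2\Bigr)dt,
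\qquad c(x,\mu):=1-\mu\bigl(\cos(x-\cdot)\bigr),
\end{equation}
where $\beta,\sigma,\kappa>0$. The flow is an \emph{equilibrium} starting from $\mu_0$ if the optimal process with $X_0\sim\mu_0$ has law $\mu_t$ at every time $t$.

The stationary equilibria are now completely known. The uniform law $\inc$ is always one of them. Non-uniform, or synchronized, ones were constructed in \cite{CCS} for
\[
\kappa>\kappa_c:=\beta\sigma^2+\frac{\sigma^4}2 .
\]
Munoz \cite[Thm.~1.1]{Munoz} proved that they are unique up to rotation, and that there are none for $\kappa\le\kappa_c$. For ergodic costs and large $\kappa$, uniqueness had been obtained by Cesaroni and Cirant \cite{CC}.

Less is known about time-dependent equilibria. They exist from every initial law \cite{CCS}, and H\"ofer \cite[Thm.~1.1]{Hofer} showed that all their weak limit points as $t\to\infty$ are stationary equilibria. These results do not say whether the equilibrium is unique, even for $\kappa<\kappa_c$. Nor do they say which limit is reached for $\kappa>\kappa_c$, although the numerical experiments in \cite[Sec.~4.1]{CCS} suggest that it is determined by $\mu_0$. Both questions were answered by H\"ofer and Soner \cite{HS} for a two-state version of the game, where the equilibria solve a planar system of ODEs. There, uniqueness survives the bifurcation and is lost at a second, larger threshold.

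We establish this picture for the diffusion model, in the class of symmetric flows. A law is \emph{symmetric} if it is invariant under $x\mapsto-x$, and an equilibrium is symmetric if every $\mu_t$ is. This is also the class in which local dynamic stability is studied in \cite{CC}. By \cite{Munoz}, for $\kappa>\kappa_c$ the symmetric stationary equilibria are $\inc$ and two synchronized laws $\mu_\kappa^\pm$, with $\pm\mu^\pm_\kappa(\cos)>0$. We set
\[
\kappa_*:=\frac{(\beta+\sigma^2)^2}2=\kappa_c+\frac{\beta^2}2 .
\]

\begin{theorem}\label{thm:main}
Let $\beta,\sigma,\kappa>0$, and let $\mu_0$ be a symmetric probability measure on $\T$.
\begin{enumerate}
\item[\textup{(i)}] Exactly one symmetric equilibrium starts from $\mu_0$, provided that
\begin{equation}\label{eq:range}
\beta<\sigma^2\ \text{ and }\ \kappa\le\kappa_*,\qquad\text{or}\qquad
\beta\ge\sigma^2\ \text{ and }\ \kappa<2\beta\sigma^2 .
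\end{equation}
\item[\textup{(ii)}] Under \eqref{eq:range}, this equilibrium converges weakly as $t\to\infty$. The limit is $\mu_\kappa^\pm$ if $\kappa>\kappa_c$ and $\pm\mu_0(\cos)>0$, and it is $\inc$ in all other cases.
\item[\textup{(iii)}] If $\kappa>\kappa_*$ and $\mu_0(\cos)=0$, then each of $\mu_\kappa^+$, $\mu_\kappa^-$, and $\inc$ is the limit of a symmetric equilibrium starting from $\mu_0$.
\end{enumerate}
\end{theorem}

Part (i) is the main result. For all $\beta$ and $\sigma$, the range \eqref{eq:range} extends strictly beyond $\kappa_c$. Thus the symmetric game defines a dynamical system on both sides of its phase transition, and by (ii) its basins of attraction are those of the classical noisy Kuramoto equation \cite{GPP}. Part (iii), which is much easier, shows that $\kappa_*$ is the exact threshold when $\beta<\sigma^2$. In Krugman's terms \cite{Krugman}, the outcome is decided by history up to $\kappa_*$, and it can be decided by expectations above $\kappa_*$.

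Our second result needs neither symmetry nor a bound on $\kappa$. It concerns the undiscounted game on a finite horizon, in which $\int_0^\infty e^{-\beta t}$ is replaced by $\int_0^T$ in \eqref{eq:cost}. The \emph{potential} of this game is
\begin{equation}\label{eq:potential}
\alpha\longmapsto\E\int_0^T\Bigl(\frac\kappa2\,c\bigl(X_t,\mathrm{Law}(X_t)\bigr)+\tfrac12\alpha_t^2\Bigr)dt,\qquad X_0\sim\mu_0 .
\end{equation}

\begin{theorem}\label{thm:half}
Let $T,\sigma,\kappa>0$, and let $\mu_0$ be a probability measure concentrated on $(-\pi/2,\pi/2)$. The undiscounted game has exactly one equilibrium starting from $\mu_0$ such that $\mu_t(\cos)\ge0$ for all $t\in[0,T]$. The corresponding control is the unique minimizer of \eqref{eq:potential}.
\end{theorem}

By rotation, any open half circle will do. The statement is false for a closed half circle (Remark~\ref{rem:closed}).

Several questions remain open. We do not know whether Theorem~\ref{thm:main}(i) holds for non-symmetric flows; for those, our argument gives uniqueness only for $\kappa<\beta\sigma^2$ (Remark~\ref{rem:variants}). We do not identify the exact threshold for $\beta>\sigma^2$, although we show that it is smaller than $\kappa_*$ when $\beta/\sigma^2$ is large (Remark~\ref{rem:large}). Finally, the proof of Theorem~\ref{thm:half} does not allow a discount.

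\subsection{Overview of the proof}

A symmetric population acts on a player through a scalar field $h(t)$. After rescaling, the equilibria are the solutions of $h=KA[h]$, where $K=4\kappa/\sigma^4$ and $A[h](t)$ is the cosine moment at time $t$ of a population that responds optimally to $h$. The map $A$ is the dynamic counterpart of the self-consistency map whose concavity is proved in \cite{Munoz}. Here the field may change sign, and the initial law may be far from any stationary state, so we estimate the derivative of $A$ directly. We show that, for $\beta\le\sigma^2$, its norm in a discounted $L^2$ space is largest at zero field and uniform initial law. This is in the spirit of the inequality of Ding, Song, and Sun \cite{DSS} for the Ising model, although the discounted problem has no Gibbs structure and our proof is different.

An energy identity reduces the bound to two static inequalities for the law $\mu_t$, namely
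\begin{equation}\label{eq:static}
\Var_{\mu}(\cos)\le\tfrac12,\qquad
\Cov_\mu(\varphi,\cos)^2\le\tfrac12\,\mu(\varphi_x^2)\quad\text{for all even }\varphi\in C^1(\T).
\end{equation}
Energy identities are combined with Poincar\'e inequalities in a similar way in \cite{CP,CC}. Our difficulty is that no constant can be lost: both bounds in \eqref{eq:static} are attained by $\inc$. Moreover, both fail for a population with one cluster at $0$ and another at $\pi$.

However, $A$ is affine in $\mu_0$, so we may split the population according to its starting point and treat each part separately. For an even density $m$, let
\begin{equation}\label{eq:Theta}
\Theta(x):=2\pi\int_0^xm,\qquad 0\le x\le\pi,
\end{equation}
so that $\Theta(\pi)=\pi$. We call a smooth even probability density \emph{focused} if
\begin{equation}\label{eq:focused}
\Theta_x\sin x\ge\sin\Theta\qquad\text{on }(0,\pi).
\end{equation}
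Equality holds for the Poisson kernels, which are the images of $\inc$ under the M\"obius maps fixing $0$ and $\pi$. These maps and kernels are familiar from the classical noiseless model \cite{OA,MMS}. We prove that focused densities approximate every symmetric pair of point masses, that they remain focused under the optimal response to any field, and that they satisfy \eqref{eq:static}. The second fact uses a parabolic version of a shape estimate from \cite{Munoz}.

Theorem~\ref{thm:half} is proved by a separate argument. Without discount, the optimal path of a player is a continuous chain of plane rotators. The Lee--Yang theorem then extends the best response to a holomorphic map that preserves a half-plane. As in the Earle--Hamilton theorem \cite{EH}, uniqueness follows from the Schwarz lemma.

\section{Preliminaries}\label{sec:setup}

We measure time in units of $2/\sigma^2$ and set
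\[
\lambda:=\frac{2\beta}{\sigma^2},\qquad K:=\frac{4\kappa}{\sigma^4},\qquad b:=1+\frac\lambda2 .
\]
The values $\kappa_c$, $\kappa_*$, and $2\beta\sigma^2$ of $\kappa$ correspond to $K_c:=2(1+\lambda)$, $K_*:=2b^2$, and $4\lambda$. The condition $\beta<\sigma^2$ reads $\lambda<2$.

A \emph{field} is a bounded continuous function $h\colon[0,\infty)\to\mathbb R$. A \emph{test field} is a smooth field that vanishes for large $t$. We write
\[
\langle h,k\rangle:=\int_0^\infty e^{-\lambda t}h(t)k(t)\,dt,\qquad\|h\|^2:=\langle h,h\rangle .
\]
Let $v=v^h$ be the value function for the dynamics $dX_t=\alpha_t\,dt+\sqrt2\,dB_t$, the running cost $\frac12\alpha^2-h(t)\cos x$, and the discount rate $\lambda$. It is the bounded solution of
\begin{equation}\label{eq:HJB}
-v_t-v_{xx}+\lambda v+\tfrac12v_x^2=-h(t)\cos x .
\end{equation}
It is even in $x$. Hence $u:=v_x$ vanishes at $0$ and $\pi$, and it solves
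\begin{equation}\label{eq:u}
-u_t-u_{xx}+uu_x+\lambda u=h(t)\sin x .
\end{equation}
The optimal process has generator $L:=\partial_{xx}-u\,\partial_x$. For a symmetric initial law $\mu_0$, we denote its law at time $t$ by $\mu_t$. This law is symmetric, and for $t>0$ it has a positive density $m$ solving $m_t=m_{xx}+(um)_x$. We define
\[
A[h](t):=\mu_t(\cos),\qquad\Lambda(h):=-\mu_0\bigl(v^h(0,\cdot)\bigr).
\]
Since $c(x,\mu)=1-\mu(\cos)\cos x$ for symmetric $\mu$, the symmetric equilibria starting from $\mu_0$ correspond bijectively to the fields satisfying
\begin{equation}\label{eq:fixed}
h=KA[h].
\end{equation}

We record some standard facts. The control representation gives $|v|,|u|\le\|h\|_\infty/\lambda$ and
\begin{equation}\label{eq:stability}
\|v^h(t,\cdot)-v^{\tilde h}(t,\cdot)\|_\infty\le\int_t^\infty e^{-\lambda(s-t)}|h(s)-\tilde h(s)|\,ds .
\end{equation}
By parabolic regularity, every spatial derivative of $v$ is bounded in terms of $\lambda$ and $\|h\|_\infty$, and the same holds for $m$ on $t\ge1$. Suppose that $h_n\to h$ pointwise, with a uniform bound. By \eqref{eq:stability} and interpolation, the drifts converge locally uniformly. Hence $A[h_n]\to A[h]$ pointwise and $\Lambda(h_n)\to\Lambda(h)$. We will use this to pass from test fields to general fields.

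For a test field, $v$ is smooth and vanishes for large $t$, so \eqref{eq:HJB} is a terminal value problem on a bounded interval. By the implicit function theorem, $v^{h+\varepsilon k}$ is smooth in $\varepsilon$ when $h$ and $k$ are test fields.

Finally, It\^o's formula shows that $z:=A[h]$ satisfies
\begin{equation}\label{eq:z}
\dot z=-z+\mu_t(u\sin).
\end{equation}
If $h\ge0$, then $u\ge0$ on $(0,\pi)$. For test fields this is the maximum principle for \eqref{eq:u}, and the general case follows by approximation. Consequently,
\begin{equation}\label{eq:positive}
h\ge0\quad\Longrightarrow\quad u\sin x\ge0\quad\text{and}\quad\dot z\ge-z .
\end{equation}

\section{The second variation and shape estimates}\label{sec:shape}

\subsection{The second variation}

Let $h$ be a test field. For a test field $k$, let $w^k$ be the solution of
\begin{equation}\label{eq:w}
-w_t-Lw+\lambda w=k(t)\cos x
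\end{equation}
that vanishes for large $t$. It is even in $x$.

\begin{lemma}[Second-variation identity]\label{lem:variation}
For test fields $h,k,l$,
\begin{equation}\label{eq:variation}
\frac d{d\varepsilon}\Big|_{\varepsilon=0}\Lambda(h+\varepsilon k)=\langle k,A[h]\rangle,\qquad
\frac d{d\varepsilon}\Big|_{\varepsilon=0}\langle l,A[h+\varepsilon k]\rangle=\int_0^\infty e^{-\lambda t}\mu_t(w^k_xw^l_x)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
If $\varphi$ is smooth and vanishes for large $t$, then It\^o's formula gives
\begin{equation}\label{eq:Ito}
\mu_0(\varphi(0,\cdot))=\int_0^\infty e^{-\lambda t}\mu_t(-\varphi_t-L\varphi+\lambda\varphi)\,dt .
\end{equation}
Differentiating \eqref{eq:HJB}, we find $\partial_\varepsilon v=-w^k$. The first identity is therefore \eqref{eq:Ito} with $\varphi=w^k$. In the same way, $\langle l,A[h]\rangle=\mu_0(w^l(0,\cdot))$. Since $\partial_\varepsilon u=-w^k_x$, the function $\varphi=\partial_\varepsilon w^l$ solves $-\varphi_t-L\varphi+\lambda\varphi=w^k_xw^l_x$, and \eqref{eq:Ito} gives the second identity.
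\end{proof}

Taking $l=k$ shows that $\Lambda$ is convex. By approximation, for all fields $h,\tilde h$,
\begin{equation}\label{eq:convex}
\Lambda(\tilde h)\ge\Lambda(h)+\langle\tilde h-h,A[h]\rangle .
\end{equation}
This yields a construction of equilibria with a prescribed sign. Let
\[
\mathcal E(h):=\Lambda(h)-\frac1{2K}\|h\|^2 .
\]

\begin{lemma}[Nonnegative equilibria]\label{lem:existence}
Let $\mu_0(\cos)\ge0$, and let $h_0\ge0$ be a field. Then \eqref{eq:fixed} has a solution $h\ge0$ with $\mathcal E(h)\ge\mathcal E(h_0)$.
\end{lemma}

\begin{proof}
Let $h_{n+1}:=KA[h_n]$. By \eqref{eq:positive}, $0\le h_n\le K$ for $n\ge1$, and by \eqref{eq:z} these fields are uniformly Lipschitz. From \eqref{eq:convex} we get
\begin{equation}\label{eq:gain}
\mathcal E(h_{n+1})\ge\mathcal E(h_n)+\frac1{2K}\|h_{n+1}-h_n\|^2 .
\end{equation}
The sequence $\mathcal E(h_n)$ is bounded, so $\|h_{n+1}-h_n\|\to0$. Any locally uniform limit of a subsequence therefore has the required properties.
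\end{proof}

\subsection{Shape estimates}

We fix a test field $h$, with no assumption on its sign. The quotient $U:=u/\sin x$ is smooth and even with respect to $0$ and $\pi$. For the stationary equation, the following monotonicity is part of \cite[Lem.~3.2]{Munoz}.

\begin{lemma}[Shape of the feedback]\label{lem:U}
We have $U_x\ge0$ on $[0,\infty)\times(0,\pi)$.
\end{lemma}

\begin{proof}
Substituting $u=U\sin x$ in \eqref{eq:u} gives
\[
-U_t-U_{xx}+(u-2\cot x)U_x+(1+\lambda)U+U^2\cos x=h(t).
\]
The field disappears upon differentiation in $x$. Thus $P:=U_x$ satisfies
\[
-P_t-P_{xx}+(u-2\cot x)P_x+\bigl(1+\lambda+2\csc^2x+u_x+2U\cos x\bigr)P=U^2\sin x\ge0 .
\]
The function $P$ vanishes at $x=0$, at $x=\pi$, and for large $t$. Choose $C$ so that the zeroth-order coefficient is larger than $-C$. Then $\tilde P:=e^{Ct}P$ satisfies the same inequality with a positive zeroth-order coefficient. At a negative minimum of $\tilde P$ we would have $0<x<\pi$, $\tilde P_t\ge0$, $\tilde P_x=0$, and $\tilde P_{xx}\ge0$, which contradicts this inequality.
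\end{proof}

\begin{lemma}[Shape of the population]\label{lem:focused}
If $\mu_0$ has a focused density, then so does $\mu_t$ for every $t>0$.
\end{lemma}

\begin{proof}
Define $\Theta(t,\cdot)$ by \eqref{eq:Theta}, and let $p:=\Theta_x\ge0$ and $\mathcal M:=\partial_t-\partial_{xx}-u\,\partial_x$. The flux $m_x+um$ vanishes at $x=0$, so $\mathcal M\Theta=0$ and $\mathcal Mp=u_xp$. Using $u_x\sin x-u\cos x=U_x\sin^2x$, we obtain
\[
\mathcal M(p\sin x)=pU_x\sin^2x+p\sin x-2p_x\cos x,\qquad
\mathcal M(\sin\Theta)=p^2\sin\Theta .
\]
Let $F:=p\sin x-\sin\Theta$. By the definition of $F$,
\[
p_x\sin x=F_x+p(\cos\Theta-\cos x),\qquad
p^2\sin\Theta=\frac{p\sin\Theta}{\sin x}\,(F+\sin\Theta).
\]
We substitute these expressions and use the identity
\[
\sin^2x-2\cos x\,(\cos\Theta-\cos x)-\sin^2\Theta=(\cos\Theta-\cos x)^2 .
\]
The result is
\[
\mathcal MF+2\cot x\,F_x+\frac{p\sin\Theta}{\sin x}\,F
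=pU_x\sin^2x+\frac p{\sin x}(\cos\Theta-\cos x)^2 .
\]
By Lemma~\ref{lem:U}, the right-hand side is nonnegative on $(0,\pi)$. So is the coefficient of $F$, because $0\le\Theta\le\pi$. Moreover, $F$ vanishes at $x=0$ and $x=\pi$, and $F\ge0$ at $t=0$. Hence $e^{-t}F$ cannot have a negative minimum on any rectangle $[0,T]\times[0,\pi]$, and $F\ge0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The static inequalities}

We compare a focused law with the Poisson kernel that has the same cosine moment.

\begin{lemma}[Variance and covariance bounds]\label{lem:static}
If $\mu$ has a positive focused density, then \eqref{eq:static} holds.
\end{lemma}

\begin{proof}
Let $Y\colon[0,\pi]\to[0,\pi]$ be the inverse of $\Theta$, and write $\av(f):=\frac1\pi\int_0^\pi f(\theta)\,d\theta$. Then $\mu(\varphi)=\av(\varphi(Y))$ for even $\varphi$, and \eqref{eq:focused} becomes
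\begin{equation}\label{eq:Y}
0<Y'(\theta)\le\frac{\sin Y(\theta)}{\sin\theta}.
\end{equation}
Set $y:=\cos Y$ and $r:=\av(y)\in(-1,1)$. Define an increasing bijection $M$ of $[0,\pi]$ by
\[
e^{iM(\theta)}=\frac{e^{i\theta}+r}{1+re^{i\theta}}=r+(1-r^2)\sum_{n\ge1}(-r)^{n-1}e^{in\theta}.
\]
A direct computation gives
\begin{equation}\label{eq:M}
M'=\frac{1-r^2}{|1+re^{i\theta}|^2}=\frac{\sin M}{\sin\theta},
\end{equation}
and the series gives
\begin{equation}\label{eq:Parseval}
\av(\cos M)=r,\qquad\av\bigl((\cos M-r)^2\bigr)=\frac{1-r^2}2,\qquad
\av\bigl(((\sin M)')^2\bigr)=\frac{1+r^2}{2(1-r^2)} .
\end{equation}
Let
\[
G(\theta):=\int_0^\theta(y-r),\qquad G_M(\theta):=\int_0^\theta(\cos M-r).
\]
Both functions vanish at $0$ and $\pi$, and $G$ is concave because $y$ is decreasing. By \eqref{eq:Y} and \eqref{eq:M}, the function $\log\tan(Y/2)-\log\tan(M/2)$ is nonincreasing. Hence $y-\cos M$ is first nonpositive and then nonnegative. Its integral is zero, and so
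\begin{equation}\label{eq:G}
0\le G\le G_M .
\end{equation}

Let $S:=\Var_\mu(\cos)=\av((y-r)^2)$. Since $-y'\ge0$, two integrations by parts give
\[
S=\av(-y'G)\le\av(-y'G_M)=\av\bigl((y-r)(\cos M-r)\bigr)\le\sqrt{S(1-r^2)/2}.
\]
Thus $S\le(1-r^2)/2$, which proves the first inequality in \eqref{eq:static}.

For the second, we claim that
\begin{equation}\label{eq:GM}
\frac{G_M^2}{\sin\theta}\le\sqrt{1-r^2}\,\sin M .
\end{equation}
This is an equality if $r=0$. Otherwise, the series shows that $G_M=(1-r^2)g/r$, where $g:=\arg(1+re^{i\theta})\in(-\pi/2,\pi/2)$. We have $\sin g=r\sin\theta/|1+re^{i\theta}|$. In particular $|\sin g|\le|r|$, and so $\cos g\ge\sqrt{1-r^2}$. With $\tau:=\tan(g/2)$,
\[
g^2\le4\tau^2\le\frac{4\tau^2}{1-\tau^4}=\frac{\sin^2g}{\cos g}
\le\frac{r^2\sin^2\theta}{\sqrt{1-r^2}\,|1+re^{i\theta}|^2}.
\]
Together with \eqref{eq:M}, this proves \eqref{eq:GM}. Using \eqref{eq:Y}, \eqref{eq:G}, and \eqref{eq:GM}, we now get
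\[
\av(G^2Y'^2)\le\av\Bigl(-y'\frac{G_M^2}{\sin\theta}\Bigr)
\le\sqrt{1-r^2}\,\av(-y'\sin M)=\sqrt{1-r^2}\,\av\bigl((y-r)(\sin M)'\bigr).
\]
By the Cauchy--Schwarz inequality, \eqref{eq:Parseval}, and the bound on $S$, the right-hand side is at most $\frac12\sqrt{1-r^4}\le\frac12$. Finally, for even $\varphi$,
\[
\Cov_\mu(\varphi,\cos)=\av\bigl(G'\varphi(Y)\bigr)=-\av\bigl(GY'\varphi_x(Y)\bigr),
\]
and the second inequality in \eqref{eq:static} follows by Cauchy--Schwarz.
\end{proof}

\subsection{The best response}

Let $K_0:=K_*$ if $\lambda<2$, and $K_0:=4\lambda$ if $\lambda\ge2$. The two formulas agree at $\lambda=2$.

\begin{proposition}[Lipschitz bound]\label{prop:Lipschitz}
For every symmetric $\mu_0$ and all fields $h,\tilde h$,
\begin{equation}\label{eq:Lipschitz}
K_0\|A[\tilde h]-A[h]\|\le\|\tilde h-h\| .
\end{equation}
If $\lambda<2$ and $\tilde h\ne h$, then also
\begin{equation}\label{eq:strict}
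K_0\langle\tilde h-h,A[\tilde h]-A[h]\rangle<\|\tilde h-h\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\mu_0$ has a focused density and that $h,k$ are test fields. With $w=w^k$, set
\[
D(t):=\mu_t(w_x^2),\qquad V(t):=\Var_{\mu_t}(w),\qquad C(t):=\Cov_{\mu_t}(w,\cos).
\]
By Lemmas~\ref{lem:focused} and~\ref{lem:static}, for $t>0$,
\begin{equation}\label{eq:DV}
D\ge2C^2,\qquad V\ge2C^2 .
\end{equation}
From \eqref{eq:w} and $L(w^2)=2wLw+2w_x^2$, we obtain the energy identity
\[
\dot V=2D+2\lambda V-2kC .
\]
Let $\vartheta\ge\frac12$ be a smooth nondecreasing function of time. The integral over $[0,\infty)$ of
\[
\frac d{dt}\bigl(\vartheta e^{-\lambda t}V\bigr)=e^{-\lambda t}\bigl(2\vartheta D+(\lambda\vartheta+\dot\vartheta)V-2\vartheta kC\bigr)
\]
equals $-\vartheta(0)V(0)\le0$. Therefore
\begin{equation}\label{eq:energy}
\int_0^\infty e^{-\lambda t}D\,dt\le\int_0^\infty e^{-\lambda t}\bigl(2\vartheta kC-(2\vartheta-1)D-(\lambda\vartheta+\dot\vartheta)V\bigr)dt .
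\end{equation}
By \eqref{eq:DV}, the expression in parentheses is at most $2\vartheta kC-2(2b\vartheta-1+\dot\vartheta)C^2$. Maximizing over $C$, we find
\begin{equation}\label{eq:chi}
\int_0^\infty e^{-\lambda t}\mu_t\bigl((w^k_x)^2\bigr)dt\le\langle\chi k,k\rangle,\qquad
\chi:=\frac{\vartheta^2}{2(2b\vartheta-1+\dot\vartheta)} .
\end{equation}

If $\lambda\ge2$, we take $\vartheta\equiv\frac12$, which gives $\chi\equiv1/(4\lambda)=1/K_0$. If $\lambda<2$, then $1\le b<2$, and we take
\[
\vartheta:=\frac{1-\delta}b,\qquad\delta(t):=\Bigl(1-\frac b2\Bigr)e^{-t}.
\]
This function is increasing, with $\vartheta(0)=\frac12$. Since $0<\delta\le\frac12<\frac1b$,
\[
2b\vartheta-1+\dot\vartheta=b^2\vartheta^2+\delta\Bigl(\frac1b-\delta\Bigr)>b^2\vartheta^2 .
\]
Hence $\chi(t)<1/(2b^2)=1/K_0$ for every $t$.

The function $\chi$ depends only on $\lambda$. We integrate the second identity in \eqref{eq:variation} along the segment from $h$ to $h+k$, and use the Cauchy--Schwarz inequality and \eqref{eq:chi}. This gives
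\begin{equation}\label{eq:bilinear}
\langle l,A[h+k]-A[h]\rangle\le\langle\chi k,k\rangle^{1/2}\langle\chi l,l\rangle^{1/2}
\end{equation}
for all test fields $h,k,l$.

We now remove the assumption on $\mu_0$. For $x_0\in(0,\pi)$ and odd $n\ge1$, the relation
\[
\tan\frac{\Theta(x)}2=\Bigl(\frac{\tan(x/2)}{\tan(x_0/2)}\Bigr)^n
\]
defines a smooth even probability density $\Theta_x/(2\pi)$. It is focused, since $\Theta_x\sin x=n\sin\Theta$, and it converges weakly to $\frac12(\delta_{x_0}+\delta_{-x_0})$ as $n\to\infty$. Thus the convex combinations of focused densities are weakly dense among symmetric laws. The left-hand side of \eqref{eq:bilinear} is affine and weakly continuous in $\mu_0$, because the feedback does not depend on $\mu_0$. The right-hand side does not involve $\mu_0$. Hence \eqref{eq:bilinear} holds for every symmetric $\mu_0$, and by approximation it holds for all fields.

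Let $k=\tilde h-h$. The choice $l=A[\tilde h]-A[h]$ gives \eqref{eq:Lipschitz}, and the choice $l=k$ gives \eqref{eq:strict}.
\end{proof}

In particular, for $K<K_0$ the iterated best responses $h_{n+1}=KA[h_n]$ converge geometrically in $\|\cdot\|$, whatever the initial guess.

\subsection{The long time limit}

\begin{lemma}[Identification of the limit]\label{lem:limit}
Every symmetric equilibrium converges weakly to a stationary one. If $K>K_c$ and its field satisfies $h\ge0$ and $h\not\equiv0$, then the limit is $\mu_\kappa^+$.
\end{lemma}

\begin{proof}
The set of weak limit points of $(\mu_t)$ is nonempty and connected. By \cite[Thm.~1.1]{Hofer}, it consists of stationary equilibria, which must be symmetric. By \cite[Thm.~1.1]{Munoz}, there are at most three of these. Hence the flow converges.

Let $K>K_c$, $h\ge0$, $h\not\equiv0$, and $z:=h/K$. The limit is not $\mu_\kappa^-$, and by \eqref{eq:positive} we have $z(t)>0$ for all large $t$. Suppose that the limit is $\inc$. Then $h(t)\to0$. By \eqref{eq:stability} and the derivative bounds of Section~\ref{sec:setup}, $u/\sin x\to0$ and $m\to1/(2\pi)$ uniformly in $x$. Set
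\[
\eta(t):=\frac1\pi\int_0^\pi u\sin x\,dx .
\]
Testing \eqref{eq:u} against $\sin x$ gives
\[
\dot\eta=(1+\lambda)\eta-\frac1{2\pi}\int_0^\pi u^2\cos x\,dx-\frac K2z .
\]
Choose $\varepsilon\in(0,1)$ so that $\rho:=(1+\varepsilon)/(1-\varepsilon)$ satisfies $(1+\lambda)\rho<K/2$. Since $u\sin x\ge0$, the last identity and \eqref{eq:z} imply that, for large $t$,
\[
\dot z\ge-z+(1-\varepsilon)\eta,\qquad\dot\eta\le(1+\lambda+\varepsilon)\eta-\frac K2z .
\]
In terms of $f:=\eta-\rho z$, we get
\[
\dot z\ge\varepsilon z+(1-\varepsilon)f,\qquad
\dot f\le\lambda f-\Bigl(\frac K2-(1+\lambda)\rho\Bigr)z\le\lambda f .
\]
As $f$ is bounded, the second inequality forces $f\ge0$ for large $t$. The first then gives $\dot z\ge\varepsilon z$, which contradicts $0<z\to0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rotation by $\pi$ preserves symmetry and changes the signs of $h$ and $\mu_0(\cos)$. We may thus assume that $\mu_0(\cos)\ge0$. By Lemma~\ref{lem:existence}, \eqref{eq:fixed} has a solution $h\ge0$. Under \eqref{eq:range}, either $\lambda<2$ and $K\le K_0$, or $\lambda\ge2$ and $K<K_0$. A second solution would contradict \eqref{eq:strict} in the first case and \eqref{eq:Lipschitz} in the second. This proves (i).

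If $\kappa\le\kappa_c$, the only stationary equilibrium is $\inc$, and the flow converges to it by Lemma~\ref{lem:limit}. If $\mu_0(\cos)=0$, then $h\equiv0$ solves \eqref{eq:fixed} by \eqref{eq:z}. The corresponding equilibrium is the heat flow, which converges to $\inc$. If $\kappa>\kappa_c$ and $\mu_0(\cos)>0$, then $h(0)>0$, and the limit is $\mu_\kappa^+$ by Lemma~\ref{lem:limit}. This proves (ii).

For (iii), the heat flow is again an equilibrium converging to $\inc$. Let $\psi\not\equiv0$ be a nonincreasing test field, let $R>0$, and set
\[
a(t):=e^{\lambda t/2}\psi(t/R),\qquad
k:=(1+\lambda)a-\dot a=e^{\lambda t/2}\Bigl(b\psi-\frac{\psi'}R\Bigr)(t/R)\ge0 .
\]
At $h\equiv0$ we have $w^k=a\cos x$ and $\mu_t(\sin^2)=\frac12\bigl(1-e^{-4t}\mu_0(\cos2x)\bigr)$. By Lemma~\ref{lem:variation}, the function $\varepsilon\mapsto\mathcal E(\varepsilon k)$ vanishes at $0$ together with its first derivative. Its second derivative there is
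\begin{equation}\label{eq:instability}
R\int_0^\infty\Bigl(\psi(s)^2\mu_{Rs}(\sin^2)-\frac1K\Bigl(b\psi(s)-\frac{\psi'(s)}R\Bigr)^2\Bigr)ds .
\end{equation}
As $R\to\infty$, the integral tends to $(\frac12-\frac{b^2}K)\int\psi^2$, which is positive because $K>K_*$. Hence $\mathcal E(\varepsilon k)>0$ for suitable $R$ and $\varepsilon>0$. Lemma~\ref{lem:existence} gives a solution $h\ge0$ of \eqref{eq:fixed} with $\mathcal E(h)>0$, so that $h\not\equiv0$. By Lemma~\ref{lem:limit}, this equilibrium converges to $\mu_\kappa^+$. Applying the same argument to the rotation of $\mu_0$ by $\pi$, and rotating back, we obtain one that converges to $\mu_\kappa^-$.
\end{proof}

\begin{remark}[Large discount]\label{rem:large}
Take $\mu_0=\frac12(\delta_{\pi/2}+\delta_{-\pi/2})$ and $R=\lambda^{-1/2}$ in \eqref{eq:instability}. As $\lambda\to\infty$, we have $\mu_{Rs}(\sin^2)\to1$ and $bR\to\infty$. Thus uniqueness fails as soon as $\kappa>(\frac12+o(1))\kappa_*$. Some restriction on $\beta/\sigma^2$ is therefore necessary for $\kappa_*$ to be the threshold.
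\end{remark}

\begin{remark}[Two variants]\label{rem:variants}
The proof of Proposition~\ref{prop:Lipschitz} also applies on a finite horizon with zero terminal cost, and there it allows $\lambda=0$. So the undiscounted game has at most one symmetric equilibrium, for every $T$ and $\mu_0$, whenever $\kappa\le\sigma^4/2$.

Without symmetry, the source in \eqref{eq:w} becomes $k_1\cos x+k_2\sin x$, whose variance is at most $|k|^2$ under any law. With $\vartheta\equiv\frac12$, the expression in parentheses in \eqref{eq:energy} is then at most $|k|\sqrt V-\lambda V/2\le|k|^2/(2\lambda)$. This gives uniqueness among all equilibria, from every initial law, for $\kappa<\beta\sigma^2$.
\end{remark}

\section{Proof of Theorem~\ref{thm:half}}\label{sec:half}

We rescale as in Section~\ref{sec:setup} and still denote the horizon by $T$. A field is now a continuous function $h\colon[0,T]\to\mathbb C$, with running cost $-\re(\bar h_te^{ix})$, and $\|\cdot\|$ is the norm of $L^2(0,T)$. Let $W:=\sqrt2B$. For fields $p,q$ and $x\in\mathbb C$, set
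\begin{gather*}
\Gamma:=\exp\Bigl(\frac14\int_0^T\bigl(p_se^{-i(x+W_s)}+q_se^{i(x+W_s)}\bigr)ds\Bigr),\\
Z(p,q,x):=\E[\Gamma],\qquad R_t(p,q,x):=\frac{\E[e^{i(x+W_t)}\Gamma]}{Z(p,q,x)} .
\end{gather*}
Take $(p,q)=(h,\bar h)$ and $x$ real. By the Cole--Hopf transformation, the value at time $0$ is $-2\log Z$, and the optimal path starting from $x$ has density $\Gamma/Z$ with respect to the law of $x+W$. Thus the equilibria correspond to the solutions of $h=KA[h]$, where now
\[
A[h](t):=\mu_t(e^{ix})=\int R_t(h,\bar h,x)\,\mu_0(dx).
\]
As before, we set $\mathcal E(h):=2\int\log Z(h,\bar h,x)\,\mu_0(dx)-\|h\|^2/(2K)$. We write $\mathbb D$ for the open unit disc, $\mathbb H:=\{\re z>0\}$, and $\mathbb S:=\{|\re x|<\pi/2\}$.

\subsection{The minimizers of the potential}

\begin{lemma}[Confinement to the half-plane]\label{lem:minimizers}
The potential has a minimizer. Every minimizer is the best response to a solution of $h=KA[h]$ with $\re h\ge0$. Every such solution takes its values in $\mathbb H$.
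\end{lemma}

\begin{proof}
Up to an additive constant, the rescaled potential is $\E\int_0^T\frac12\alpha_t^2\,dt-\frac K2\|z\|^2$, where $z_t:=\E[e^{iX_t}]$. We write
\[
-\frac K2|z_t|^2=\min_{h_t\in\mathbb C}\Bigl(\frac{|h_t|^2}{2K}-\re(\bar h_tz_t)\Bigr)
\]
and exchange the two minimizations. It follows that the minimizers are the best responses to the maximizers of $\mathcal E$, and that these maximizers solve $h=KA[h]$. As in \eqref{eq:gain}, the map $KA$ does not decrease $\mathcal E$. Applying it twice to a maximizing sequence gives one that is bounded and uniformly Lipschitz. Hence a maximizer exists.

Let $|x|<\pi/2$ and $X:=x+W$. Let $I_0,I_1,\dots$ be the components of $\{t\in[0,T]:\cos X_t\ne0\}$, with $0\in I_0$. Given the path of $\sin X$, the signs of $\cos X$ on $I_1,I_2,\dots$ are independent and symmetric, while the sign on $I_0$ is positive. Set
\[
a_j:=\frac12\int_{I_j}\re h_s\,|\cos X_s|\,ds,\qquad
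\Pi:=\exp\Bigl(a_0+\frac12\int_0^T\im h_s\,\sin X_s\,ds\Bigr)\prod_{j\ge1}\cosh a_j .
\]
Averaging over the signs, we obtain $Z(h,\bar h,x)=\E[\Pi]$ and
\[
Z\re R_t=\E\Bigl[\Pi\,|\cos X_t|\Bigl(\mathbf 1_{I_0}(t)+\sum_{j\ge1}\mathbf 1_{I_j}(t)\tanh a_j\Bigr)\Bigr].
\]
The event $I_0=[0,T]$ has positive probability. If $\re h$ is negative somewhere, replacing $\re h$ by $|\re h|$ therefore increases $Z$ strictly and preserves $\|h\|$. So the maximizers of $\mathcal E$ satisfy $\re h\ge0$. The last formula shows that $\re h\ge0$ implies $\re A[h]>0$.
\end{proof}

\subsection{The holomorphic extension}

We use the Lee--Yang theorem for plane rotators (\cite[Sec.~4]{LS}; see also \cite{Dunlop}). For $J\ge0$, it states that
\[
Q:=\int_{\T^n}\exp\Bigl(J\sum_{j=2}^n\cos(x_j-x_{j-1})+\sum_{j=1}^n(H_j^1\cos x_j+H_j^2\sin x_j)\Bigr)dx_1\cdots dx_n
\]
does not vanish when $\re H_j^1>|\im H_j^2|$ for all $j$. If we write the $j$-th field term as $\mathsf p_je^{-ix_j}+\mathsf q_je^{ix_j}$, this condition reads $\mathsf p_j,\mathsf q_j\in\mathbb H$.

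\begin{lemma}[Half-plane property]\label{lem:LY}
If $p$ and $q$ take their values in $\mathbb H$ and $x\in\mathbb S$, then $Z(p,q,x)\ne0$ and $\re R_t(p,q,x)\ge0$ for $0<t\le T$.
\end{lemma}

\begin{proof}
We first show that $\re(\partial_{\mathsf q_j}Q/Q)\ge0$ when all the variables lie in $\mathbb H$. Fix all of them except $\mathsf q_j$. For $|\mathsf q_j|\ge1$, moving the contour of $x_j$ to $\im x_j=\frac12\log|\mathsf q_j|$ gives $|Q|\le C\exp(C|\mathsf q_j|^{1/2})$. By Hadamard's factorization theorem,
\[
\frac{\partial_{\mathsf q_j}Q}Q=\sum_\xi\frac1{\mathsf q_j-\xi},
\]
where $\xi$ runs over the zeros. All of them satisfy $\re\xi\le0$, which proves the claim.

Let $t_j:=jT/n$ and $J:=n/(2T)$. Let $(S_j)$ be the random walk whose steps have density proportional to $e^{J\cos}$ on $(-\pi,\pi)$. Define $Z_n$ and $R_{n,t}$ as $Z$ and $R_t$, with $W_s$, $p_s$, and $q_s$ replaced by $S_j$, $p_{t_j}$, and $q_{t_j}$ for $t_{j-1}<s\le t_j$. For real $x$, the change of variables $x_j=x+S_j$ shows that $Z_n$ is a constant multiple of $Q$, evaluated at
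\[
\mathsf p_j=\frac T{4n}\,p_{t_j}+\frac J2e^{ix}\mathbf 1_{j=1},\qquad
\mathsf q_j=\frac T{4n}\,q_{t_j}+\frac J2e^{-ix}\mathbf 1_{j=1}.
\]
The numerator of $R_{n,t}$ is the same multiple of $\partial_{\mathsf q_j}Q$, with $j=\lceil nt/T\rceil$. These identities extend to complex $x$ by analyticity. Since $e^{\pm ix}\in\mathbb H$ for $x\in\mathbb S$, we get $Z_n\ne0$ and $\re R_{n,t}\ge0$.

By the invariance principle, $Z_n\to Z$, and the numerators converge as well. The entire functions $s\mapsto Z_n(sp,sq,x)$ are locally uniformly bounded and have no zeros in a fixed sector around the positive real axis. Their limit equals $1$ at $s=0$. By Hurwitz's theorem, $Z(p,q,x)\ne0$. Hence $R_{n,t}\to R_t$, and $\re R_t\ge0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
By Lemma~\ref{lem:minimizers}, it suffices to exclude two distinct solutions $h,\tilde h$ of $h=KA[h]$ with values in $\mathbb H$. The map
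\[
\omega_t(\zeta):=\frac{h_t+\bar h_t\zeta}{1-\zeta}
\]
sends $\mathbb D$ conformally onto $\mathbb H$, with $\omega_t(0)=h_t$. Let $d_t:=\omega_t^{-1}(\tilde h_t)$, and let $\rho\in(0,1)$ be the maximum of $|d_t|$, attained at a time $\tau$. We have $\tau>0$, since $h_0=\tilde h_0$. For $\zeta\in\mathbb D$, define two fields with values in $\mathbb H$ by
\[
p_t(\zeta):=\omega_t(d_t\zeta/\rho),\qquad q_t(\zeta):=\overline{p_t(\bar\zeta)} .
\]
The pair $(p,q)$ equals $(h,\bar h)$ at $\zeta=0$ and $(\tilde h,\overline{\tilde h})$ at $\zeta=\rho$. By Lemma~\ref{lem:LY},
\[
f(\zeta,x):=KR_\tau\bigl(p(\zeta),q(\zeta),x\bigr)
\]
is holomorphic on $\mathbb D\times\mathbb S$, with $\re f\ge0$. By the Herglotz theorem, $\re f(\cdot,x)$ is the Poisson integral of a positive measure $\nu_x$ on $\partial\mathbb D$. For real $x$ we have $|f(0,x)|\le K$, so these functions are locally uniformly bounded. Hence
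\[
\Phi(\zeta):=\int f(\zeta,x)\,\mu_0(dx)
\]
is holomorphic, and its real part is the Poisson integral of $\int\nu_x\,\mu_0(dx)$.

Since $h$ and $\tilde h$ are fixed points, $\Phi(0)=h_\tau$ and $\Phi(\rho)=\tilde h_\tau$. Thus $\omega_\tau^{-1}\circ\Phi$ maps $\mathbb D$ to itself, fixes $0$, and sends $\rho$ to a point of modulus $\rho$. By the Schwarz lemma it is a rotation. It follows that $\int\nu_x\,\mu_0(dx)$ is concentrated at one point $\zeta_0$, and so is $\nu_{x_0}$ for some real $x_0\in\mathbb S$.

Harnack's inequality in the variable $x$ gives $\re f(\cdot,x)\le C_x\re f(\cdot,x_0)$. Hence every $\nu_x$, $x\in\mathbb S$, is concentrated at $\zeta_0$. This means that
\[
f(\zeta,x)=a_1(x)\frac{\zeta_0+\zeta}{\zeta_0-\zeta}+ia_2(x)
\]
with $a_1$ and $a_2$ real. The functions $a_1=\frac12\zeta_0\,\partial_\zeta f(0,\cdot)$ and $a_2=-i(f(0,\cdot)-a_1)$ are also holomorphic, so they are constant. Therefore $R_\tau(h,\bar h,x)$ is constant for $x\in(-\pi/2,\pi/2)$, and by real analyticity it is constant on $\T$.

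Let $X$ be the optimal process for $h$, and let $-u$ be its drift, which is bounded. The function $\xi(t,x):=\E[e^{iX_\tau}\mid X_t=x]$ solves $\xi_t+\xi_{xx}-u\xi_x=0$ on $[0,\tau]\times\T$, and we have just shown that $\xi(0,\cdot)$ is constant. By backward uniqueness for parabolic equations \cite{LM}, $\xi$ is constant on $[0,\tau]\times\T$. This contradicts $\xi(\tau,x)=e^{ix}$.
\end{proof}

\begin{remark}[The closed half circle]\label{rem:closed}
For $\mu_0=\frac12(\delta_{\pi/2}+\delta_{-\pi/2})$, rotation by $\pi$ gives $\mathcal E(-h)=\mathcal E(h)$. Fix a control of finite cost with $z\not\equiv0$. For large $\kappa$, it has lower potential than the zero control. So $0$ does not maximize $\mathcal E$, and the minimizers of the potential come in pairs.
\end{remark}

\end{document}
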